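# Rigorous bounds on anomalous hydrodynamics in the quantum Motzkin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the deformed Motzkin chain transports spin subdiffusively at infinite temperature, but existing rigorous bounds concern spectral gaps and classical stochastic dynamics. We bound the real-time quantum dynamics, uniformly in system size. For arbitrarily weak dephasing and any nonzero couplings, the time-averaged squared width of the spin correlations lies between $t^{2/3}$ and $t^{4/5}$. It agrees up to constants with that of a single classical Markov chain. Hence $5/2\le z\le3$, which excludes both diffusion and the dipole-conserving value $z=4$. For the isolated chain, the squared width is at most of order $t^{8/5}$, and the time-averaged edge autocorrelation is at least of order $t^{-2/5}$. The latter bound also holds in the bulk when one hopping amplitude vanishes. Bulk subdiffusion of the isolated chain at generic couplings remains open.

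*Introduction.—* Kinetic constraints can change the hydrodynamics of a conserved charge. A well-understood example is dipole conservation, which replaces the diffusive exponent $z=2$ by $z=4$ [1]. Richter and Pal proposed that the deformed Motzkin chain [2] realizes a further universality class [3]. They estimated $z\approx5/2$ from quantum simulations of up to 18 spins and from classical automata. Singh *et al.* found $z\approx8/3$ in related random circuits [4], and the precise value is still unsettled [5]. The underlying constraint, local conservation of the minimum of a height profile, goes back to Koduvely and Dhar [6].

The closest rigorous result is due to McCarthy *et al.* [7]. Using a spin wave of matched parentheses, they showed that the Fredkin and Motzkin gaps are $O(L^{-5/2})$. This bounds the relaxation time of the associated classical Markov chains. In the other direction, the published gap bounds known to us are polynomials of high degree [2,8]. These results do not control the infinite-temperature quantum correlation function studied in Ref. [3].

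Here we bound that function directly. For the isolated chain we prove sub-ballistic spreading and, in several settings, slower-than-diffusive memory. With any amount of dephasing we prove subdiffusion, bound $z$ from both sides, and show that it is independent of the couplings. The value $5/2$ is that of Ref. [7]. The new results are the bounds on quantum dynamics and the bound $z\le3$.

*The model.—* We consider $L$ spins $s_x\in\{1,0,-1\}=\{u,0,d\}$ with open boundaries and

$$H=\sum_{x=1}^{L-1}\Pi_x,\qquad \Pi_x=c_1|D\rangle\langle D|+c_2|U\rangle\langle U|+c_3|V\rangle\langle V| .\tag{1}$$

The normalized states $|D\rangle\propto|0d\rangle-\nu|d0\rangle$, $|U\rangle\propto|u0\rangle-\nu|0u\rangle$ and $|V\rangle\propto|ud\rangle-\nu|00\rangle$ live on sites $x,x+1$. The moves $0d\leftrightarrow d0$, $u0\leftrightarrow0u$ and $ud\leftrightarrow00$ have amplitudes $-g_i$, where $g_i=c_i\nu/(1+\nu^2)$.

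Observables evolve with $\mathcal L=B-\mathcal D$, where

$$BO=i[H,O],\qquad \mathcal DO=\gamma\sum_x\Big(O-\sum_sP_x^sOP_x^s\Big),\tag{2}$$

and $P_x^s$ projects spin $x$ onto the value $s$. The isolated chain is $\gamma=0$. We use the inner product $\langle O,O'\rangle=\mathrm{Tr}[O^\dagger O']/3^L$. Diagonal operators are then functions of independent uniform spins, with expectation $\mathbb E$. The correlation function and its squared width are

$$C_{xy}(t)=\langle S^z_x,e^{t\mathcal L}S^z_y\rangle,\qquad \sigma^2(t)=\frac{3}{2L}\sum_{x,y}(x-y)^2C_{xy}(t).\tag{3}$$

The exponent $z$ is read off from $\sigma^2\sim t^{2/z}$. A bar denotes the time average $\bar X(t)=t^{-1}\int_0^\infty e^{-s/t}X(s)\,ds$. Constants implied by $\lesssim$ and $\asymp$ never depend on $L$ or $t$.

*Slow observables.—* For a real diagonal operator $f$, define

$$\mathcal E(f)=\|Bf\|^2=\sum_x\mathbb E\big[g(\eta,x)^2\,(f(\eta^x)-f(\eta))^2\big].\tag{4}$$

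Here $\eta^x$ is the configuration $\eta$ after the move on bond $(x,x+1)$, and $g(\eta,x)$ is the corresponding $g_i$, or zero if no move is available. We also set

$$Q_t(f)=\langle f,(1-e^{t\mathcal L})f\rangle,\qquad \tau=t\min(t,1/\gamma).$$

Thus $\tau=t^2$ in the isolated chain, and $\tau=t/\gamma$ at late times otherwise.

**Lemma 1.** *For real diagonal $f$ and $\psi$,*

$$Q_t(f)\le\frac{\tau}{2}\,\mathcal E(f),\qquad \overline{\langle f,e^{t\mathcal L}f\rangle}\ge\frac{\langle f,\psi\rangle^2}{\|\psi\|^2+\tau\,\mathcal E(\psi)} .\tag{5}$$

The second inequality is a finite-time Mazur bound [9], with $\psi$ an approximate symmetry in the sense of Ref. [10]. Proofs omitted from the main text are in the Supplemental material.

Our slow observables are built from the heights $h_x=\sum_{y\le x}s_y$, with $h_0=0$, and their minima $m[a,b]=\min_{a\le x\le b}h_x$. Let $p_n\asymp(n+1)^{-1/2}$ be the probability that $h_0,\dots,h_n\ge0$ [11].

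**Lemma 2.** *A move on bond $(x,x+1)$ changes $m[a,b]$ by at most one. It can change $m[a,b]$ only if $x\in\{a,b\}$ and $h_y\ge h_x$ throughout $[a,b]$. For either endpoint, this event has probability $p_{b-a}$.*

*Proof.* The move changes only $h_x$, switching it between $\mu$ and $\mu+1$, where $\mu=\min(h_{x-1},h_{x+1})$. If $a<x<b$, the minimum is therefore unchanged. If $x$ is an endpoint and the minimum changes, then $h_x$ attained it before the move. ∎

*Bounds on quantum dynamics.—* The first theorem covers the isolated and dephased chains together.

**Theorem 1.** *The following hold for all couplings and all $\gamma\ge0$, with constants depending only on $\max_i|g_i|$.*

*(a) $\sigma^2(t)\lesssim\tau^{4/5}$ for all $L$ and $t$.*

*Now let $\tau\ge1$, and let $x$ be more than $10\tau^{2/5}$ sites from both ends.*

*(b) $\bar C_{xx}(t)\gtrsim\tau^{-2/5}$.*

*(c) At the edge, $\bar C_{11}(t)\gtrsim\tau^{-1/5}$.*

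*(d) If $c_1c_2=0$, then $\bar C_{xx}(t)\gtrsim\tau^{-1/5}$.*

*Proof of (a).* Let $\mathcal A=\sum_{x=1}^Lh_x$ be the area. Conservation of $S^z=\sum_xS_x^z$ gives $\sigma^2=3Q_t(\mathcal A)/L$. Since $e^{t\mathcal L}$ is a contraction that fixes constants, $Q_t$ is a nonnegative quadratic form with $Q_t(f)\le2\,\mathrm{Var}f$. By Lemma 1, for any real diagonal $\phi$,

$$Q_t(\mathcal A)\le4\,\mathrm{Var}(\mathcal A-\phi)+\tau\,\mathcal E(\phi).\tag{6}$$

For $1\le\ell\le L$, take $\phi=\sum_{a=1}^L m[a,\min(a+\ell,L)]$. Each term of $\mathcal A-\phi$ depends on at most $\ell$ consecutive spins and has second moment $O(\ell)$ by Doob's inequality. Hence $\mathrm{Var}(\mathcal A-\phi)\lesssim L\ell^2$.

Each $x<L$ is an endpoint of at most two windows. Lemma 2 gives $\mathcal E(\phi)\lesssim L\ell^{-1/2}+\ell^{1/2}\lesssim L\ell^{-1/2}$, where the second term accounts for the truncated windows. Therefore

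$$\sigma^2\lesssim\ell^2+\tau\ell^{-1/2},$$

and we choose $\ell=\lceil\tau^{2/5}\rceil$. If $\tau<1$, use $\phi=\mathcal A$ instead. If $\tau^{2/5}>L$, use $\phi=0$. ∎

In the isolated chain, (a) reads $\sigma^2\lesssim t^{8/5}$. The spin Drude weight thus vanishes, and $z\ge5/4$. Part (c) gives $\bar C_{11}\gtrsim t^{-2/5}$, which rules out the diffusive tail $t^{-1/2}$ at the edge for every member of the family. Edge memory caused by exact fragmentation is known from the $t$–$J_z$ model [12].

Part (d) gives $\bar C_{xx}\gtrsim t^{-2/5}$ in the bulk of an isolated, translation-invariant chain. This is the power law fitted in Ref. [3], here proved as a lower bound on the planes $c_1=0$ and $c_2=0$. It reflects the long lifetime of immobile spins and does not by itself imply subdiffusive growth of $\sigma^2$.

Transport through a Hamiltonian bulk can also be measured with boundary baths. Let spins $1$ and $L$ be reset at rate $\Gamma$ to states proportional to $e^{\varepsilon S_1^z}$ and $e^{-\varepsilon S_L^z}$, respectively. Write the stationary spin current as $j=G\varepsilon+o(\varepsilon)$.

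**Theorem 2.** *For $\gamma=0$ and all couplings, $G\lesssim\Gamma L^{-1/2}$.*

With the usual identification $G\sim L^{1-z}$, this gives $z\ge3/2$. The proof uses a bottleneck between Krylov subspaces, as in studies of fragmented chains coupled to a bath [13].

Theorems 1 and 2 involve only the off-diagonal part of $H$. They survive arbitrary diagonal perturbations, including anisotropies and random fields of any strength.

*Anomalous hydrodynamics.—* For $\gamma>0$, Theorem 1(a) establishes subdiffusion, $\sigma^2\lesssim(t/\gamma)^{4/5}$.

Local noise is not needed for this conclusion. Consider the unitary evolution generated by $e^{i\theta(t)\mathcal A}He^{-i\theta(t)\mathcal A}$, where $\theta$ is a single Brownian motion of variance $4\gamma t$. This describes a slowly drifting phase of $\nu$, common to all bonds. In the rotating frame, the averaged generator has $\mathcal D=2\gamma[\mathcal A,[\mathcal A,\cdot]]$. Every move changes $\mathcal A$ by $\pm1$, so Lemma 1 and Theorem 1 hold unchanged.

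For local dephasing we can say more. Let "cl" denote the classical chain in which every available move occurs at unit rate. This is the continuous-time counterpart of the automaton in Ref. [3].

**Theorem 3.** *Let $\gamma>0$ and $g_1g_2g_3\ne0$. For all $L$, $x$ and $t\ge1$,*

$$\overline{\sigma^2}(t)\asymp\overline{\sigma^2_{\rm cl}}(t),\qquad \bar C_{xx}(t)\asymp\bar C^{\rm cl}_{xx}(t).\tag{7}$$

*Moreover, for $t$ larger than a constant and $L\ge4t^{1/3}$,*

$$t^{2/3}\lesssim\overline{\sigma^2}(t)\lesssim t^{4/5}.\tag{8}$$

*The constants depend on $\gamma$, $\nu$ and the $c_i$.*

Equation (7) shows that classical simulations determine the exponents of the dephased quantum chain. Equation (8) places the transport exponent in $[5/2,3]$, assuming only that a power law holds.

The proof of Eq. (7) uses variational resolvent bounds familiar from nonreversible Markov processes [14]. A related quantum–classical comparison was made for coherent asymmetric exclusion in Ref. [15]. The lower bound in Eq. (8) comes from moving small excursions between large ones, using a growth rule for uniform trees [16]. Such rules were used earlier to construct canonical paths [2,17].

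*Conclusion & Outlook.—* With arbitrarily weak dephasing, the quantum Motzkin chain is subdiffusive and distinct from dipole-conserving models, as proposed in Ref. [3]. Its long-time spreading is the same, up to constants, for all nonzero couplings. For the isolated chain we obtained power-law bounds on spreading, on boundary-driven currents and on the loss of local memory.

Two questions remain open. We have not determined the value of $z$ within $[5/2,3]$. We have also not proved bulk subdiffusion at $\gamma=0$ for generic couplings. Our argument would give it if the first bound in Eq. (5) held, for the observables $\phi$ above, with $\tau$ replaced by a multiple of $t$.

## Supplemental material

### A. Proof of Lemma 1

The superoperator $B$ is antisymmetric and $\mathcal D\ge0$. For diagonal $f$ we have $\mathcal Df=0$ and $\mathcal DBf=2\gamma Bf$, because each move changes two spins. These are the only properties used in this section.

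Put $R=Bf$ and $w(s)=e^{s\mathcal L}f-f$, so that $\dot w=\mathcal Lw+R$. Since $\mathcal L^\dagger f=-R$ and $\langle f,R\rangle=0$,

$$Q_t(f)=\int_0^t\langle R,w\rangle\,ds .$$

The bound $\|w(s)\|\le s\|R\|$ gives $Q_t\le t^2\|R\|^2/2$.

Next, $\frac12\partial_s\|w\|^2=\langle R,w\rangle-\langle w,\mathcal Dw\rangle$ implies $\int_0^t\langle w,\mathcal Dw\rangle\,ds\le Q_t$. For $\gamma>0$ we also have $\langle R,w\rangle^2\le\|R\|^2\langle w,\mathcal Dw\rangle/(2\gamma)$. Hence $Q_t^2\le t\|R\|^2Q_t/(2\gamma)$. This proves the first inequality.

For the second, set $\lambda=1/t$ and

$$v=(\lambda-\mathcal L)^{-1}f,\qquad X=\langle f,v\rangle,\qquad \|O\|_\pm^2=\langle O,(\lambda+\mathcal D)^{\pm1}O\rangle .$$

Then $X=\|v\|_+^2$, and $\lambda X$ is the time average in Eq. (5). Moreover, $\langle\psi,f\rangle=\langle\lambda\psi+B\psi,v\rangle$. The Cauchy–Schwarz inequality gives

$$\langle f,\psi\rangle^2\le X\Big[\lambda\|\psi\|^2+\frac{\mathcal E(\psi)}{\lambda+2\gamma}\Big].\tag{S1}$$

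Finally, $1/[\lambda(\lambda+2\gamma)]\le\tau$. ∎

### B. Autocorrelation functions

We prove Theorem 1(b)–(d) by choosing $\psi$ in Lemma 1. Throughout, $n=\lceil\tau^{2/5}\rceil$.

**Bulk.** Take

$$\psi=\frac1n\sum_{j=1}^n\big(m[x+j,x+j+n]-m[x-j-n,x-j]\big).$$

This equals $s_x$ plus a function of the other spins, so $\langle s_x,\psi\rangle=2/3$. Doob's inequality gives $\|\psi\|^2\lesssim n$. The $4n$ window endpoints are distinct, so Lemma 2 gives $\mathcal E(\psi)\lesssim n\cdot n^{-2}\cdot n^{-1/2}$. Therefore $\bar C_{xx}\gtrsim(n+\tau n^{-3/2})^{-1}$, which is (b).

**Edge.** Define

$$M=\frac1n\sum_{j=n+1}^{2n}m[3n-j,3n+j],\qquad \psi_e=\mathbb 1\{m[0,3n]\ge0\}\,\min\Big(1,\frac{\max(M,0)}{\sqrt n}\Big).$$

A move can change the indicator only by switching $h_{3n}$ between $0$ and $-1$. In that case $M\le h_{3n}\le0$, so $\psi_e=0$ both before and after the move.

Every other move that changes $\psi_e$ acts at one of the $2n$ endpoints in $M$ and changes $\psi_e$ by at most $n^{-3/2}$. It requires the event in Lemma 2, which depends only on $s_{n+1},\dots,s_{5n}$. It also requires the independent event $m[0,n]\ge0$. Thus

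$$\mathcal E(\psi_e)\lesssim n\cdot n^{-3}\,p_n^2\lesssim n^{-3},\qquad \|\psi_e\|^2\le p_{3n}\lesssim n^{-1/2}.$$

The events $m[0,3n]\ge0$ and $m[n,5n]\ge\sqrt n$ are increasing in the spins, and $\psi_e=1$ on their intersection. The second has probability bounded below, by Donsker's theorem. Harris' inequality [18] therefore gives $\mathbb E\psi_e\gtrsim n^{-1/2}$.

The function $\psi_e$ is increasing in $s_1$ and vanishes for $s_1=-1$. Hence $\langle s_1,\psi_e\rangle\ge\mathbb E\psi_e/2$. Lemma 1 yields

$$\bar C_{11}\gtrsim\frac{n^{-1}}{n^{-1/2}+\tau n^{-3}}\gtrsim\tau^{-1/5},$$

which is (c).

**Immobile spins.** For $c_2=0$, take $\psi=\mathbb 1\{s_x=u\}\,\psi_e(s_{x+1},s_{x+2},\dots)$. The only move that creates or removes a $u$ at site $x$ is $ud\leftrightarrow00$ on bond $(x,x+1)$. In both of these states $\psi=0$.

Consequently $\mathcal E(\psi)=\mathcal E(\psi_e)/3$, $\|\psi\|^2=\|\psi_e\|^2/3$ and $\langle s_x,\psi\rangle=\mathbb E\psi_e/3$. The edge estimates now give (d). The case $c_1=0$ follows by reflecting the chain and exchanging $u$ with $d$. ∎

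### C. Boundary driving

Let $D_x$ be the orthogonal projection onto operators with vanishing partial trace over site $x$. Write the stationary state as $3^{-L}[1+\varepsilon v+o(\varepsilon)]$. To first order,

$$Bv+\Gamma(a+b)=0,\qquad a=D_1(v-S^z),\quad b=D_L(v+S^z).$$

The current injected at the left end gives $G=-\Gamma\langle S^z,a\rangle$.

The Krylov labels $N_d=-m[0,L]$ and $N_u=h_L-m[0,L]$ commute with $H$, and $S^z=N_u-N_d$. Put $F=-N_u-N_d$. Then $\langle O,a+b\rangle=0$ for each of $O=v,S^z,F$. It follows that

$$\|a\|^2+\|b\|^2=\langle S^z,b-a\rangle=2G/\Gamma,$$

and also that

$$\|a\|^2+\|b\|^2=\langle F-S^z,a\rangle+\langle F+S^z,b\rangle=-2\langle D_1N_u,a\rangle-2\langle D_LN_d,b\rangle .$$

By Cauchy–Schwarz, $G\le2\Gamma(\|D_1N_u\|^2+\|D_LN_d\|^2)$.

We have $N_u=h_L-h_1+\max(s_1,\,h_1-m[1,L])$. This depends on $s_1$ only if $m[1,L]=h_1$, and then varies by at most one. Thus $\|D_1N_u\|^2\le p_{L-1}$. By reflection, the same bound holds for $\|D_LN_d\|^2$. This proves Theorem 2. ∎

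### D. Comparison with the classical chain

Define $K$ on diagonal operators by $\langle f,Kf\rangle=\mathcal E(f)$. Then $-K$ generates the classical chain with rates $2g_i^2$. In the notation of Sec. A, we claim that there is $\kappa>0$ such that, for $0<\lambda\le1$,

$$\Big\langle f,\Big(\lambda+\frac{K}{\lambda+2\gamma}\Big)^{-1}f\Big\rangle\le X\le\Big\langle f,\Big(\lambda+\frac{\kappa K}{1+K}\Big)^{-1}f\Big\rangle .\tag{S2}$$

The left inequality follows by optimizing Eq. (S1) over $\psi$.

For the right inequality, note that $H$ is real symmetric. Transposition therefore anticommutes with $B$, and it commutes with $\mathcal D$. For real diagonal $\phi$, the operator $w=B\phi$ is odd under transposition. Thus $\langle w,f\rangle=0$, and $(\lambda+\mathcal D-B)v=f$ gives

$$X=\langle f+Bw+(\lambda+\mathcal D)w,\;v\rangle .$$

Here $f+Bw$ is even and $(\lambda+\mathcal D)w$ is odd. Cauchy–Schwarz yields $X\le\|f+Bw\|_-^2+\|w\|_+^2$.

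Write $Bw=-K\phi+Y$, with $Y$ off-diagonal. Since $\mathcal D\ge\gamma$ on off-diagonal operators,

$$X\le\lambda^{-1}\|f-K\phi\|^2+\gamma^{-1}\|Y\|^2+(\lambda+2\gamma)\mathcal E(\phi).\tag{S3}$$

To estimate $Y$, decompose $B=\sum_xB_x$ and $K=\sum_xK_x$ into bond terms. We split $B^2\phi=\sum_{x,y}B_yB_x\phi$ into near and distant pairs.

*Near pairs.* The operator $\sum_{|y-x|\le1}B_yB_x\phi$ has norm $O(\|B_x\phi\|)$ and changes spins only in $[x-1,x+2]$. The off-diagonal parts of two such operators are orthogonal when their indices differ by at least four. Their sum therefore has squared norm $O(\mathcal E(\phi))$.

*Distant pairs.* For $|x-y|\ge2$, the operator $B_yB_x\phi=B_xB_y\phi$ changes exactly the four spins on the two bonds. Different unordered pairs are thus orthogonal. Its matrix elements are, up to sign,

$$g(\eta,x)\,g(\eta,y)\,[\phi(\eta^{xy})-\phi(\eta^x)-\phi(\eta^y)+\phi(\eta)],$$

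so its squared norm is $\langle\phi,K_xK_y\phi\rangle$. The sum over distant pairs has squared norm

$$2\sum_{|x-y|\ge2}\langle\phi,K_xK_y\phi\rangle\le2\|K\phi\|^2+6\sum_x\|K_x\phi\|^2\lesssim\|K\phi\|^2+\mathcal E(\phi).$$

The last step uses $K_x^2\lesssim K_x$.

The last two terms in Eq. (S3) are therefore at most $\kappa^{-1}\langle\phi,K(1+K)\phi\rangle$ for some $\kappa>0$. Minimizing over $\phi$ in an eigenbasis of $K$ proves Eq. (S2).

Elementary inequalities for the eigenvalues now give

$$\|f\|^2-\lambda X\asymp\Big\langle f,\frac{K}{\lambda+K}f\Big\rangle,$$

$$\Big\langle f,\frac{\lambda}{\lambda+K}f\Big\rangle\lesssim\lambda X\lesssim\Big\langle f,\frac{\lambda}{\lambda+K}f\Big\rangle+\lambda\|f\|^2 .$$

For $f=s_x$, the last term can be absorbed, since Jensen's inequality and $\mathcal E(s_x)\lesssim1$ give $\langle s_x,(\lambda+K)^{-1}s_x\rangle\gtrsim1$.

Finally, $K\asymp K_{\rm cl}$ as quadratic forms when all $g_i\ne0$. Operator monotonicity of the resolvent lets us replace $K$ by $K_{\rm cl}$. Taking $f=\mathcal A$ and $f=s_x$ proves Eq. (7). ∎

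### E. Lower bound on spreading

The upper bound in Eq. (8) follows from Theorem 1(a). For the lower bound it suffices, by Eq. (7), to treat the classical chain. With $\mathcal E_{\rm cl}(\phi)=\langle\phi,K_{\rm cl}\phi\rangle$, the spectral theorem gives

$$\overline{\sigma^2_{\rm cl}}(t)=\frac3L\min_\phi\big[\|\mathcal A-\phi\|^2+t\,\mathcal E_{\rm cl}(\phi)\big].\tag{S4}$$

For large $\ell$ and $L\ge4\ell$, we construct a linear functional $\Lambda$ such that

$$\Lambda(\mathcal A)\gtrsim L\sqrt\ell,\qquad |\Lambda(\phi)|^2\lesssim\frac L\ell\|\phi\|^2,\qquad |\Lambda(\phi)|^2\lesssim L\ell^2\,\mathcal E_{\rm cl}(\phi).\tag{S5}$$

Writing $\Lambda(\mathcal A)=\Lambda(\mathcal A-\phi)+\Lambda(\phi)$ then gives

$$L\ell^2\lesssim\|\mathcal A-\phi\|^2+\ell^3\mathcal E_{\rm cl}(\phi)$$

for every $\phi$. The choice $\ell=\lfloor t^{1/3}\rfloor$ completes the proof of Theorem 3.

**Growth rule.** Luczak and Winkler proved that a uniform binary tree with $k$ nodes can be grown into a uniform one with $k+1$ nodes by adding one randomly chosen leaf [16]. Under the bijection $(T_1,T_2)\mapsto uT_1dT_2$, adding a leaf inserts a factor $ud$ into a Dyck word.

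Hence there are probabilities $\pi(i|\delta)$ on the gaps $i=0,\dots,2k$ of each Dyck word $\delta$ with $k$ pairs, with the following property. For every Dyck word $\delta'$ with $k+1$ pairs,

$$\sum_{(\delta,i)\to\delta'}\pi(i|\delta)=\frac{\mathrm{Cat}_k}{\mathrm{Cat}_{k+1}}=\frac{k+2}{4k+2}=:r_k .\tag{S6}$$

A Motzkin word $\alpha$ is a word with nonnegative heights that ends at height zero. Deleting its zeros gives a Dyck word $\delta$ with $k(\alpha)$ pairs, and we set $\pi(i|\alpha)=\pi(i|\delta)$. We call $u\alpha d$ an *arc*.

A *bump* is a word $\omega=u0^ad0^b$ with $a,b\ge0$. Let $\alpha\oplus_i\omega$ be the word obtained by inserting $\omega$ after all zeros in the $i$th gap of $\delta$. Given $i$, the resulting word determines both $\alpha$ and $\omega$.

**Transfers.** A *transfer* $\eta\to\eta'$ acts on an interval $I$ with $\ell<|I|\le2\ell$ as

$$u(\alpha\oplus_i\omega)d\;\xi\;u\beta d\ \longrightarrow\ u\alpha d\;\xi\;u(\beta\oplus_j\omega)d,$$

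and leaves all other spins fixed. Here $\alpha,\beta$ are Motzkin words, and $\xi$ is any word with total spin $s(\xi)>0$. The transfer has weight

$$W=\chi(k(\alpha))\,\chi(k(\beta))\,\pi(i|\alpha)\,\pi(j|\beta),\qquad \chi(k)=\min\Big(1,\max\Big(0,\frac{128k}{\ell}-1\Big)\Big).$$

Summing over all transfers, we define

$$\Lambda(\phi)=3^{-L}\sum W\,[\phi(\eta')-\phi(\eta)].$$

We will use one counting fact twice. Consider a word of length at most $5\ell$ whose maximal and minimal heights differ by $R$. Arcs starting at the same height are disjoint, so it contains $O(R)$ arcs of length at least $\ell/64$. It therefore contains $O(R^2)$ pairs of such arcs. For uniform spins, $\mathbb ER^q\lesssim\ell^{q/2}$ for each fixed $q\ge2$.

**Second bound in (S5).** A word on $I$ has at most one decomposition $u\alpha d\,\xi\,u\beta d$, since the arcs are its shortest nonempty prefix and suffix of total spin zero. Suppose it has one with $s(\xi)>0$, and let $k=k(\alpha)$ and $k'=k(\beta)$. By Eq. (S6), the transfers on $I$ that leave and enter this configuration have total weights

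$$\mathrm{out}_I=r_{k-1}\,\chi(k-1)\chi(k'),\qquad \mathrm{in}_I=r_{k'-1}\,\chi(k)\chi(k'-1).$$

Both vanish unless $k,k'\ge\ell/128$, and for words without such a decomposition. Since $r_k=1/4+O(1/k)$, their difference $q_I=\mathrm{in}_I-\mathrm{out}_I$ is $O(1/\ell)$. It depends only on the spins in $I$, and it has mean zero because each transfer leaves one configuration and enters another.

Now $\Lambda(\phi)=\mathbb E[\phi\sum_Iq_I]$. Group the intervals by their left ends into blocks of $\ell$ sites. Each group contributes $O(R^2/\ell)$ to $\sum_Iq_I$, which has bounded second moment. Groups at least three blocks apart are independent. Hence $\|\sum_Iq_I\|^2\lesssim L/\ell$, as required.

**First bound in (S5).** A transfer changes the area by

$$|\omega|\,[s(\xi)+e_j(\beta)-e_i(\alpha)],$$

where $e_i(\alpha)$ is the height of the $i$th gap within $\alpha$. The exchange $(\alpha,i)\leftrightarrow(\beta,j)$ preserves $I$ and $W$, so the last two terms cancel in the sum. Since $|\omega|\ge2$,

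$$\Lambda(\mathcal A)\ge2\sum_I\mathbb E[\mathrm{out}_I\,s(\xi)].$$

An infinite uniform word begins with an arc having $k(\alpha)=k$ with probability $\mathrm{Cat}_k4^{-k}/6\asymp k^{-3/2}$. Given this, the mean length of the arc is $3k+5/2$. Consider arcs with $\ell/64+1\le k\le\ell/32$ and length at most $\ell/4$. By Markov's inequality, their weights $3^{-\text{length}}$ sum to $\gtrsim\ell^{-1/2}$.

For any two such arcs at the ends of $I$, we have $\mathrm{out}_I\ge1/4$ whenever $s(\xi)>0$. The middle word has length at least $\ell/2$, so $s(\xi)\ge\sqrt\ell$ with probability bounded below. Each $I$ therefore contributes $\gtrsim\ell^{-1}\sqrt\ell$. There are $\gtrsim L\ell$ intervals, which proves the bound.

**Third bound in (S5).** We realize each transfer by allowed moves, in three stages.

1. Turn $\omega$ into $n=|\omega|$ zeros by hopping its $u$ up to its $d$ and annihilating the pair.
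2. Carry these zeros to the destination by letting each intervening nonzero letter hop through them.
3. Rebuild $\omega$ by reversing the first stage.

Erase any loops in this path. Let $J(\zeta,x)$ be the total weight of transfers whose path makes the move on bond $x$ from configuration $\zeta$. Telescoping along the paths and applying Cauchy–Schwarz gives

$$|\Lambda(\phi)|^2\le2\,\mathcal E_{\rm cl}(\phi)\sum_x\mathbb E\,J(\cdot,x)^2 .$$

At each step, the $n$ transported sites and the letter being crossed, if any, fill an interval. This interval contains the active bond and at most two nonzero spins. Let $Z$ be the greatest length of such an interval around bond $x$ in $\zeta$, so that $n\le Z$. Under the uniform measure, $Z$ has exponential tails.

Fix $n$, the stage and the position of the interval. There are $O(Z^2)$ choices, and each determines the word left after deleting the transported sites. To specify the transfer, it remains to choose $\omega$, the two arcs and the gaps $i,j$.

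There are $n-1$ bumps of length $n$. There are $O(R^2)$ pairs of arcs, where $R$ is the height range of $\zeta$ within distance $2\ell$ of the bond, because the deletion does not increase that range. The weights of the gaps sum to at most one. Therefore $J\lesssim Z^3R^2$, and

$$\mathbb EJ^2\lesssim(\mathbb EZ^{12})^{1/2}(\mathbb ER^8)^{1/2}\lesssim\ell^2 .$$

Summing over $x$ proves the third bound. ∎
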